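# Rescaled Likelihood Asymptotics and Community Detection at the Condensation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine what can be inferred in a sparse disassortative stochastic block model exactly at its information-theoretic threshold, when that threshold lies below the Kesten–Stigum bound. Consistent detection is impossible there, yet the model is not contiguous to the Erdős–Rényi graph. The best success probability of weak recovery is asymptotically at least one half, is bounded away from one, and equals the best power of a test of vanishing size. The transition takes place in a window of width $n^{-1/2}$. If the Bethe functional has a single nontrivial maximizer, the transition follows an explicit Gaussian profile. The proof evaluates the log-likelihood ratio on an enlarged neighborhood of the critical point and extrapolates back.

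## 1. Introduction

### 1.1. Background and motivation

Whether two sequences of distributions can be told apart is decided by their likelihood ratio. In community detection, the two distributions are laws of a graph on $n$ vertices. Under the stochastic block model $\mathbb P$, the vertices receive i.i.d. labels $\sigma_i$, and each pair is joined independently with probability $dW(\sigma_i,\sigma_j)/n$. Under the null model $\mathbb Q$, each pair is joined with probability $d/n$. Write
$$
L_n=\frac{d\mathbb P}{d\mathbb Q},\qquad D_n(d)=\mathbb E\log L_n, \tag{1.1}
$$
where $\mathbb E$ always refers to the block model. *Detection* is possible if there are tests whose two error probabilities tend to zero. *Weak recovery* is possible if some estimator has a nonvanishing correlation with the labels, with nonvanishing probability.

Decelle, Krzakala, Moore and Zdeborová [7] predicted a common threshold $d_*$ for the two tasks. It can lie strictly below the Kesten–Stigum bound $d_{\rm KS}$ [1, 4], and it is also called the condensation threshold. For the symmetric disassortative model, Coja-Oghlan, Krzakala, Perkins and Zdeborová [6] computed $\lim D_n/n$ and located $d_*$, and contiguity for $d<d_*$ was proved in [5]. Mossel, Sly and Sohn [14] showed, for a much wider class of block models, that detection and weak recovery are equivalent except at the critical point.

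There are a statistical and a probabilistic reason to study that point.

- The equivalence can fail there. For two symmetric communities one has $d_*=d_{\rm KS}$, and at this value detection is possible while weak recovery is not [13, 14]. When $d_*<d_{\rm KS}$, to our knowledge the status of neither task at $d=d_*$ was known.
- Discontinuous transitions on sparse random graphs are expected to have a Gaussian window of width $n^{-1/2}$. This has been proved for transitions governed by a peeling algorithm [3, 8]. Condensation is governed by a free energy. To locate its window one must know $D_n$ to order $\sqrt n$, whereas [6] gives it up to $o(n)$.

Our strategy resembles that of Ning, Ionides and Ritov [15]. In their problem, Monte Carlo error hides the shape of a log-likelihood on the $n^{-1/2}$ scale. They evaluate it on an enlarged neighborhood, where the signal exceeds the error, and recover the local behavior from a polynomial approximation.

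Here the inexact evaluator is the cavity method, which requires revealing some number $k$ of the labels. Doing so shifts the log-likelihood ratio by order $k$, and we show that the remaining error is of order $n/k$. The best balance is $\sqrt n$, which is exactly the size of the quantity sought. We therefore reveal a fraction $Hn^{-1/2}$ of the labels and let $H\to\infty$. The error becomes $o(\sqrt n)$. The shift is large, but it can be compared with a polynomial of degree one and subtracted. The theorems of [15] concern i.i.d. samples.

### 1.2. Our contributions

We make two contributions.

1. For disassortative block models with $d_*<d_{\rm KS}$, we settle the critical case (Theorem 2.3). At $d=d_*$, weak recovery is possible and detection is not, which reverses the behavior of the two-community model. Recovery succeeds with probability at least $1/2-o(1)$, and the critical window has width of exact order $n^{-1/2}$.

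2. We prove that $D_n/n$ converges at rate $n^{-1/2}$ for every $d$ (Proposition 3.6), and that this rate is attained at $d_*$. Under an additional uniqueness condition, we find the limit law of $n^{-1/2}\log L_n$ throughout the window (Theorem 4.2).

The uniqueness condition is not verified here, and only Theorem 4.2 depends on it. Assortative models, and models in which $W$ has zero entries, are not covered.

### 1.3. Organization of the paper

Section 2 specifies the model and states the main theorem, and Section 3 proves it. Section 4 derives the Gaussian profile. Four supporting proofs are in the appendices, and Table 1 collects the notation.

## 2. The critical window for disassortative block models

### 2.1. Model setup

Let $\Delta$ be the simplex of probability vectors in $\mathbb R^q$. The labels take values among its vertices $e_1,\dots,e_q$, with positive probabilities $\alpha=(\alpha_1,\dots,\alpha_q)$. We regard the symmetric matrix $W$ as a bilinear form, and put
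$$
W_{ij}=W(\sigma_i,\sigma_j),\qquad w=\max_{a,b}W(e_a,e_b),\qquad \Lambda(x)=x\log x-x+1 .
$$
Let $\mathcal P$ be the compact space of probability measures on $\Delta$. Write $\bar\pi$ for the mean of $\pi\in\mathcal P$, and set $\mathcal P_0=\{\pi:\bar\pi=\alpha\}$.

**Definition 2.1.** In the *star experiment*, a label $e_a$ is drawn from $\alpha$, and one observes a Poisson process $\{\nu_1,\dots,\nu_\gamma\}$ on $\Delta$ with intensity $d\,W(e_a,\nu)\pi(d\nu)$. Its likelihood ratio against the null intensity $d\cdot\pi$ is
$$
X=\sum_a\alpha_a\,e^{d-dW(e_a,\bar\pi)}\prod_{j\le\gamma}W(e_a,\nu_j). \tag{2.1}
$$
Let $\mathcal N_d(\pi)$ be the mean of $\log X$ in this experiment, and let $\mathcal I_d(\pi)$ be the mutual information between the label and the process. With $\mathcal K(\pi)=\iint\Lambda(W)\,d\pi\,d\pi$, define the Bethe functional and the threshold by
$$
\mathcal B_{d,h}=\mathcal N_d+h\,\mathcal I_d-\tfrac d2\mathcal K,\qquad
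\phi(d,h)=\max_{\mathcal P_0}\mathcal B_{d,h},\qquad
d_*=\inf\{d:\phi(d,0)>0\}. \tag{2.2}
$$

For the symmetric model, this is the formula for the threshold in [6].

**Assumption 2.2.**

1. The entries of $W$ are positive, and $W(e_a,\alpha)=1$ for all $a$.
2. $W(\mu,\mu)<1$ for all $\mu\in\Delta\setminus\{\alpha\}$.
3. $d_*<d_{\rm KS}:=\lambda^{-2}$, where $\lambda$ is the nontrivial eigenvalue of largest modulus of the stochastic matrix $(W(e_a,e_b)\alpha_b)_{a,b}$.

*Remark 2.1.*

1. Condition 1 says that all communities have the same expected degree. Condition 2 says that the model is disassortative. Together they give an injective affine map $v:\Delta\to\mathbb R^{q-1}$ such that
$$
1-W(\mu,\nu)=v(\mu)\cdot v(\nu),\qquad v(\alpha)=0,\qquad \|\operatorname{Cov}v(\sigma_1)\|_{\rm op}=|\lambda|. \tag{2.3}
$$
2. The symmetric model has uniform $\alpha$ and $W(e_a,e_b)=1+\lambda(q\mathbf 1_{a=b}-1)$. It satisfies conditions 1 and 2 for $-1/(q-1)<\lambda<0$. By the upper bound on $d_*$ in [4], it satisfies condition 3 for all such $\lambda$ when $q\ge11$, and for $\lambda$ near $-1/(q-1)$ when $q\ge5$.
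3. The functionals $\mathcal N_d$ and $\mathcal I_d$ are Poisson averages over $\gamma$. The integrands and their first two $d$-derivatives are continuous and bounded by $e^{C(1+\gamma)}$. Hence both functionals, and these derivatives, are continuous in $(d,\pi)$.

Let $\mathcal M$ be the set of maximizers of $\mathcal B_{d_*,0}$ in $\mathcal P_0$. It is compact. Since $\phi(d_*,0)=0$, it contains the trivial measure $\delta_\alpha$. Write $\mathcal I=\mathcal I_{d_*}$ and $\mathcal S=\partial_d\mathcal B_{d,0}|_{d=d_*}$. Among the elements of $\mathcal M$ that maximize $\mathcal I$, fix one, $\pi_*$, that maximizes $\mathcal S$. Put
$$
\iota_*=\mathcal I(\pi_*),\qquad s_*=\mathcal S(\pi_*),\qquad
\omega^2=\operatorname{Var}(\log X)-\frac{d_*}2\iint W\log^2W\,d\pi_*\,d\pi_*, \tag{2.4}
$$
where the variance is taken in the star experiment at $(d_*,\pi_*)$.

We measure the correlation of two labelings by
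$$
R(\sigma,\tau)=\Big|\frac1n\sum_i v(\sigma_i)\otimes v(\tau_i)\Big|^2
=\frac1{n^2}\sum_{i,j}\big(W(\sigma_i,\sigma_j)-1\big)\big(W(\tau_i,\tau_j)-1\big). \tag{2.5}
$$
In the symmetric model, $\sqrt R$ is comparable to the usual overlap, which is the fraction of agreeing labels, maximized over relabelings, minus $1/q$.

### 2.2. The main result

Let $Z$ be standard normal, with distribution function $\Phi$.

**Theorem 2.3.** *Suppose that Assumption 2.2 holds. For fixed $t\in\mathbb R$, let $d=d_*+tn^{-1/2}$ and $p_n(t)=\mathbb P(L_n>n)$. Then $s_*>0$, $\omega^2>0$, and the following statements hold.*

1. *For every $t$, one has $0<\liminf p_n(t)\le\limsup p_n(t)<1$. Moreover,*
$$
\liminf_n p_n(t)\ge\Phi(s_*t/\omega)\quad(t\ge0),\qquad \limsup_n p_n(t)\le C/|t|\quad(t<0).
$$
2. *The test that rejects when $L_n>n$ has size at most $1/n$ and power $p_n(t)$. Every sequence of tests with size tending to zero has power at most $p_n(t)+o(1)$.*
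3. *There is $r_0>0$ such that a draw $\hat\sigma$ from the posterior satisfies $\mathbb P(R(\hat\sigma,\sigma)>r_0)\ge p_n(t)-o(1)$. For every $r>0$, every sequence of estimators satisfies $\mathbb P(R(\hat\sigma,\sigma)>r)\le p_n(t)+o(1)$.*
4. *$\omega/\sqrt{2\pi}-o(1)\le D_n(d_*)/\sqrt n\le C$.*

*Remark 2.2.* Take $t=0$. By parts 1 and 2, detection is impossible and $\mathbb P$ is not contiguous to $\mathbb Q$. By parts 1 and 3, weak recovery succeeds with probability at least $1/2-o(1)$, but no estimator succeeds with probability tending to one.

## 3. Developing a proof of Theorem 2.3

We first embed the model in a two-parameter family. We then estimate the log-likelihood ratio in that family, and finally deduce the theorem. The constants $C$ depend only on $\alpha$, $W$ and an upper bound for $d$, unless a subscript shows otherwise.

### 3.1. A Poisson model with revealed labels

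Given the labels, let the edge multiplicities $A_{ij}$, $i<j$, be independent Poisson variables with means $dW_{ij}/n$. In addition, reveal each label independently with probability $h\le1/2$. Under the null, the means are $d/n$, and the revealed values are independent draws from $\alpha$.

Let $L$ be the likelihood ratio, and put $K_n(d,h)=\mathbb E\log L$. We realize all values of $(d,h)$ on one space. Edges arrive as Poisson processes in $d$, and each label is revealed at an independent uniform time in $h$.

Brackets $\langle\cdot\rangle$ denote the posterior average, taken over independent draws $\sigma^1,\sigma^2,\dots$ when several appear. Set $\mu_i=\langle\sigma_i\rangle$ and $\pi_n=n^{-1}\sum_i\delta_{\mu_i}$, and define
$$
\mathcal R=\frac1{n^2}\sum_{i,j}(\langle W_{ij}\rangle-1)^2,\qquad
Y=\frac1{2n^2}\sum_{i,j}\Lambda(\langle W_{ij}\rangle),\qquad
J=\frac1n\sum_i{\rm KL}(\mu_i\|\alpha). \tag{3.1}
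$$
By Jensen's inequality, these are bounded submartingales in each parameter. Also $\mathcal R=\langle R(\sigma^1,\sigma^2)\rangle$ and $Y\ge\mathcal R/(4w)$.

**Lemma 3.1.**

1. *As $d$ increases, $\log L$ has drift $n^{-1}\sum_{i<j}\Lambda(\langle W_{ij}\rangle)$. As $h$ increases, it has drift $(1-h)^{-1}\sum_{i\text{ hidden}}{\rm KL}(\mu_i\|\alpha)$. Both martingale parts have variance at most $Cn$ per unit of the parameter. In particular, $K_n/n$ is nondecreasing and $C$-Lipschitz in each argument, and convex in $d$.*
2. *If $L'$ is the likelihood ratio at larger parameters, then $\mathbb E[L/L']\le1$. In particular, $\mathbb E(\log L)^-\le1$.*
3. *$\operatorname{Var}(\log L)\le Cn$.*
4. *For $h=0$ and large $n$, the graph of Section 1 can be realized as a function of $A$ and a second array $A'$, so that $\mathbb E|\log L_n-\log L|\le C$. Given $\sigma$, the array $A'$ is independent of $A$, and its law has $\chi^2$-divergence at most $C$ from a law that does not depend on $\sigma$.*

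*Proof.* The proof is in Appendix A. ∎

Write $u_n(t,y)$ for $n^{-1/2}\log L$ at $(d,h)=(d_*+tn^{-1/2},yn^{-1/2})$. Part 1 of the lemma gives
$$
u_n(t',0)-u_n(t,0)=\int_t^{t'}Y\,ds+o(1),\qquad
u_n(t,y)-u_n(t,0)=\int_0^yJ\,dy'+o(1). \tag{3.2}
$$
The errors tend to zero in $L^2$, uniformly for bounded $t,t',y$.

### 3.2. Preliminary analysis

The first lemma shows that a large likelihood ratio forces an informative posterior. Restricting the second moment to small overlaps is a device of [5, 14]. Fix $d_1\in(d_*,d_{\rm KS})$.

**Lemma 3.2.** *One has $d_*>0$. There is $r_0>0$ such that, for $d\le d_1$ and $h\le Hn^{-1/2}$,*
$$
\mathbb E\big[L\,\langle\mathbf 1\{R(\sigma^1,\sigma^2)\le r_0\}\rangle\big]\le C_H,\qquad
\mathbb P(L>B,\ \mathcal R<r_0/2)\le 2C_H/B .
$$
*The first bound also holds for the model of Section 1.*

*Proof.* The proof is in Appendix B. ∎

Put $c_1=r_0/(8w)$, so that $\mathcal R\ge r_0/2$ implies $Y\ge c_1$.

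The next result uses the interpolation of Guerra [11] and Franz and Leone [10], in the planted form of [6]. Its second part says that near equality in the interpolation bound forces Gaussian fluctuations.

**Proposition 3.3.** *There is a constant $C_0$ such that, for all $\pi\in\mathcal P$,*
$$
K_n(d,h)\ge n\mathcal B_{d,h}(\pi)-C_0n|\bar\pi-\alpha|^2-C. \tag{3.3}
$$
*Suppose that $(d_n,h_n)\to(d_*,0)$ and $K_n(d_n,h_n)\le n\mathcal B_{d_n,h_n}(\pi_*)+(\eta+o(1))\sqrt n$. Then, for every $T$,*
$$
\limsup_n\sup_{|\theta|\le T}\Big|\mathbb E\exp\Big\{\mathrm i\theta\,\frac{\log L-n\mathcal B_{d_n,h_n}(\pi_*)}{\sqrt n}\Big\}-e^{-\omega^2\theta^2/2}\Big|\le C_T\,\eta. \tag{3.4}
$$

*Proof.* The proof is in Appendix C. ∎

For the matching upper bound, consider the model on $m$ vertices. Let $I_{ij}(h)$ be the mutual information between $\sigma_i$ and $\sigma_j$, given $A$ and the labels revealed outside $\{i,j\}$. Let $\Sigma_{ij}$ be the posterior cross-covariance matrix of $\sigma_i$ and $\sigma_j$. Set
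$$
\epsilon_m(h)=\frac1{mh}+\frac1{m^2}\sum_{i\ne j}I_{ij}(h).
$$

The bounds (3.5) below are the pinning lemma of [12, 16, 6]. Combined with Cauchy–Schwarz, they give (3.6) only with $\sqrt{\epsilon_m}$ in place of $\epsilon_m$, which is too weak for our purpose. We remove the square root by a leave-one-out argument, in the spirit of stability bounds for cross-validation [9].

**Lemma 3.4.** *One has*
$$
\int_0^1\frac1{m^2}\sum_{i\ne j}I_{ij}(h)\,dh\le\frac{\log q}m,\qquad
\frac1{m^2}\sum_{i,j}\mathbb E|\Sigma_{ij}|^2\le C\epsilon_m(h). \tag{3.5}
$$
*Let $g(\mu,\tau)$ be a complex function, bounded by one and $\ell$-Lipschitz in $\mu$. Then $T=m^{-1}\sum_ig(\mu_i,\sigma_i)$ satisfies*
$$
\mathbb E|T-\langle T\rangle|^2\le(1+2\ell^2)\,\epsilon_m(h). \tag{3.6}
$$

*Proof.* Consider the conditional entropy of $\sigma_i$ given $A$ and the labels revealed outside $i$. It lies in $[0,\log q]$ and has $h$-derivative $-\sum_{j\ne i}I_{ij}(h)$. This gives the first bound in (3.5). The second follows from Pinsker's inequality, because $\Sigma_{ij}=0$ when $i$ or $j$ is revealed.

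Let $b_i$ indicate that $i$ is revealed. Let $\mu_i^-$ be the posterior mean of $\sigma_i$ given $A$ and the labels revealed outside $i$. Put $g_i=g(\mu_i^-,\sigma_i)$, which does not depend on $b_i$.

If $b_i=0$, then $g_i=g(\mu_i,\sigma_i)$. If $b_i=1$, both quantities are functions of the data. Hence $T$ differs from $m^{-1}\sum_i(1-b_i/h)g_i$ by a function of the data, and
$$
\mathbb E|T-\langle T\rangle|^2\le\frac1{m^2h^2}\,\mathbb E\Big|\sum_i(b_i-h)g_i\Big|^2 .
$$
The diagonal terms of the square contribute at most $mh$. For $i\ne j$, let $\nabla_jg_i$ be the change in $g_i$ when $b_j$ is switched from $0$ to $1$. Averaging over $b_i$ and $b_j$ gives
$$
\mathbb E\big[(b_i-h)(b_j-h)g_i\overline{g_j}\big]=h^2(1-h)^2\,\mathbb E\big[\nabla_jg_i\,\overline{\nabla_ig_j}\big].
$$
By Pinsker's inequality, $\mathbb E|\nabla_jg_i|^2\le\ell^2\,\mathbb E|\nabla_j\mu_i^-|^2\le2\ell^2I_{ij}(h)$. Cauchy–Schwarz and summation prove (3.6). ∎

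This yields a quantitative form of the Aizenman–Sims–Starr scheme [2].

**Proposition 3.5.** *Let $\pi_m$ and $\epsilon_m$ refer to the model on $m$ vertices with parameters $d'=dm/(m+1)$ and $h$. Then*
$$
K_{m+1}(d,h)-K_m(d,h)\le\mathbb E\,\mathcal B_{d,h}(\pi_m)+C\epsilon_m(h). \tag{3.7}
$$

*Proof.* The proof is in Appendix D. ∎

**Proposition 3.6.** *Under conditions 1 and 2 of Assumption 2.2, the following hold for $h\le1/4$.*

1. *$\mathcal B_{d,h}(\pi)\le\phi(d,h)+C_0|\bar\pi-\alpha|^2$ for all $\pi\in\mathcal P$.*
2. *$K_n(d,h)-K_m(d,h)\le(n-m)\phi(d,h)+C\sqrt{n-m}$ for $n/2\le m<n$.*
3. *$-C\le K_n(d,h)-n\phi(d,h)\le C\sqrt n$. The same bounds hold for $D_n(d)-n\phi(d,0)$ when $n$ is large.*
4. *For $H\ge2$, large $n$ and each $d$, there is $y\in[H,2H]$ such that*
$$
K_n(d,yn^{-1/2})\le n\phi(d,yn^{-1/2})+C\sqrt n\,\frac{\log H}H .
$$

*Proof.* For $a\ge C_0$, let $\phi_a(d,h)=\max_{\pi\in\mathcal P}\{\mathcal B_{d,h}(\pi)-a|\bar\pi-\alpha|^2\}$. This function is $C$-Lipschitz in $h$. By Jensen's inequality, $\mathbb E|\bar\pi_k-\alpha|^2\le1/k$. Therefore (3.7) gives
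$$
K_{k+1}(d,h)-K_k(d,h)\le\phi_a(d,h)+C_a\epsilon_k(h). \tag{3.8}
$$
By (3.5), the average of $\epsilon_k$ over $[h+\delta,h+2\delta]$ is at most $C/(k\delta)$. Sum (3.8) over $m\le k<n$, average over this interval, and return to $h$ by the Lipschitz bounds. This gives
$$
K_n(d,h)-K_m(d,h)\le(n-m)\phi_a(d,h)+C_a\Big(n\delta+\frac{n-m}{n\delta}\Big).
$$
The choice $\delta=\sqrt{n-m}/(8n)$ proves part 2 with $\phi_a$ in place of $\phi$. Iterating with $m=\lceil n/2\rceil$ gives $K_n\le n\phi_a+C_a\sqrt n$, while (3.3) gives $K_n\ge n\phi_a-C$.

Thus $\phi_a=\lim K_n/n$ for every $a\ge C_0$. By compactness, $\phi_a\to\phi$ as $a\to\infty$, so $\phi_{C_0}=\phi$. This proves parts 1–3, using Lemma 3.1(4) for $D_n$.

For part 4, apply part 3 at size $n_0=\lceil n/H^2\rceil$. Then sum (3.8) over $n_0\le k<n$, and average over $h\in[Hn^{-1/2},2Hn^{-1/2}]$. The average of $K_n-n\phi$ is at most
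$$
C\sqrt{n_0}+\sum_{k=n_0}^{n-1}\frac{C\sqrt n}{kH}\le C\sqrt n\,\frac{\log H}H. \qquad∎
$$

**Lemma 3.7.** *As $\delta\downarrow0$, locally uniformly in $t\in\mathbb R$ and $y\ge0$,*
$$
\delta^{-1}\phi(d_*+\delta t,\delta y)\to\max_{\mathcal M}(t\mathcal S+y\mathcal I). \tag{3.9}
$$
*Moreover, $\pi_*\ne\delta_\alpha$ and $s_*>0$.*

*Proof.* Uniformly on $\mathcal P_0$,
$$
\mathcal B_{d_*+\delta t,\delta y}=\mathcal B_{d_*,0}+\delta(t\mathcal S+y\mathcal I)+O(\delta^2).
$$
The first term is nonpositive and vanishes exactly on $\mathcal M$. Hence maximizers of the left side approach $\mathcal M$, and (3.9) follows.

For $d\in(d_*,d_1)$, Proposition 3.6 and Lemma 3.1 give $n^{-1}\log L\to\phi(d,0)>0$ in probability. Lemma 3.2 then gives $\liminf n^{-1}\partial_dK_n(d,0)\ge c_1$. By Fatou's lemma, $\phi(d,0)\ge c_1(d-d_*)$. Since $\mathcal S(\delta_\alpha)=0$, (3.9) shows that $\mathcal M$ has a nontrivial element. By (2.3), $\mathcal I$ is positive on every nontrivial measure. Hence $\pi_*\ne\delta_\alpha$.

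For $\theta\in[0,1]$,
$$
\mathcal B_{d_*,0}\big(\theta\pi_*+(1-\theta)\delta_\alpha\big)=\mathcal N_{\theta d_*}(\pi_*)-\tfrac12\theta^2d_*\mathcal K(\pi_*).
$$
This is maximal at $\theta=1$, so $\partial_d\mathcal N_d(\pi_*)\ge\mathcal K(\pi_*)$ at $d=d_*$. Thus $s_*\ge\mathcal K(\pi_*)/2$. This is positive, because $W\ne1$ near $(\mu,\mu)$ for any $\mu\ne\alpha$ in the support of $\pi_*$. ∎

We can now evaluate the log-likelihood ratio on the enlarged neighborhood.

**Proposition 3.8.** *Let $t_n\to t$, and suppose that either $t\ge0$ or $\mathcal M=\{\delta_\alpha,\pi_*\}$. Then $\omega^2\ge0$. For each $H\ge2$ there are $y_n\in[H,2H]$ such that*
$$
u_n(t_n,y_n)=s_*t+\iota_*y_n+V_{n,H}, \tag{3.10}
$$
*where the Lévy distance from $V_{n,H}$ to $\omega Z$ has an upper limit in $n$ that tends to zero as $H\to\infty$.*

*Proof.* Choose $y_n$ by Proposition 3.6(4), and put
$$
\eta_0(y)=\max_{\mathcal M}\{t(\mathcal S-s_*)+y(\mathcal I-\iota_*)\}.
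$$
This function is nonincreasing. By compactness, it converges as $y\to\infty$ to the maximum of $t(\mathcal S-s_*)$ over $\mathcal M\cap\{\mathcal I=\iota_*\}$. That maximum is zero in both cases.

By (3.9), the hypothesis of (3.4) holds with $\eta=\eta_0(H)+C(\log H)/H$, which tends to zero. The centering in (3.4), divided by $\sqrt n$, equals $s_*t+\iota_*y_n+o(1)$. Characteristic functions are bounded by one, so $\omega^2\ge0$. Lévy's continuity theorem completes the proof. ∎

The next step extrapolates back to $y=0$.

**Proposition 3.9.** *In the setting of Proposition 3.8, for every $x$,*
$$
\liminf_n\mathbb P(u_n(t_n,0)>x)\ge\mathbb P(s_*t+\omega Z>x). \tag{3.11}
$$

*Proof.* Fix $y\ge0$ and $\delta\in(0,1/4)$, and put $h=yn^{-1/2}$. By Lemma 3.1(1), the drift of $n^{-1}\log L$ in the second parameter is at least $J$ minus $C$ times the fraction of revealed labels. Since $J$ is a submartingale,
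$$
(\delta-h)J(h)\le\frac1n\,\mathbb E\big[\log L(\delta)-\log L(h)\mid\text{data at }h\big]+C\delta^2+o(1),
$$
with the last term tending to zero in $L^1$.

By Proposition 3.6(3) and Lemma 3.1(3), the first term on the right converges in $L^1$ to $\phi(d_*,\delta)$. By (3.9), $\phi(d_*,\delta)/\delta\to\iota_*$ as $\delta\downarrow0$. Therefore $\mathbb E(J(h)-\iota_*)^+\to0$ for each $y$.

Dominated convergence, (3.2) and (3.10) now give
$$
u_n(t_n,0)\ge u_n(t_n,y_n)-\iota_*y_n-o_{\mathbb P}(1)=s_*t+V_{n,H}-o_{\mathbb P}(1).
$$
Let $n\to\infty$ and then $H\to\infty$. ∎

### 3.3. Proof of Theorem 2.3

Work in the Poisson model with $h=0$. At $d=d_*+tn^{-1/2}$, write $P_t$ and $Q_t$ for the two laws of $A$, write $L(t)$ for their ratio, and put $u(t)=u_n(t,0)$. Let $B_n\to\infty$ be arbitrary.

**1. A large likelihood ratio keeps growing.** Let $t<t'$ and $s\in[t,t']$. On the event $\{L(t)>B_n\}$, Lemma 3.1(2) gives $L(s)>\sqrt{B_n}$ outside a set of probability $o(1)$. Lemma 3.2 then gives $Y\ge c_1$ at $s$, outside another such set. By (3.2),
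$$
u(t')\ge c_1(t'-t)-o_{\mathbb P}(1)\quad\text{on }\{L(t)>B_n\}. \tag{3.12}
$$

**2. Points of the window are comparable.** For any $t,t'$, the $\chi^2$-divergence between the laws of $A$ given $\sigma$ at these two parameters is at most $e^{C(t-t')^2}-1$. The same holds under the null. Hence every set $F$ of multigraphs satisfies
$$
|P_t(F)-P_{t'}(F)|\le C|t-t'|,\qquad P_t(F)\le C_{t,t'}P_{t'}(F)^{1/2},\qquad Q_t(F)\le C_{t,t'}Q_{t'}(F)^{1/2}. \tag{3.13}
$$
Take $F=\{dP_{t'}/dQ_{t'}>B_n\}$. Then $Q_t(F)=O(B_n^{-1/2})$, so
$$
P_t(F)\le\mathbb P\big(L(t)>B_n^{1/4}\big)+B_n^{1/4}Q_t(F)=\mathbb P\big(L(t)>B_n^{1/4}\big)+o(1). \tag{3.14}
$$

**3. The likelihood ratio avoids intermediate values.** Fix $\eta>0$ and put $t'=t+8\eta/c_1$. By (3.12),
$$
\mathbb P(L(t)>B_n)\le\mathbb P\big(L(t')>e^{4\eta\sqrt n}\big)+o(1).
$$
Apply (3.13) and (3.14) with threshold $e^{4\eta\sqrt n}$ to the right side. We obtain
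$$
\limsup_n\mathbb P\big(B_n<L(t)\le e^{\eta\sqrt n}\big)\le C\eta. \tag{3.15}
$$
By Lemma 3.1(4), the same bound holds for $L_n$, and the events $\{L_n>n\}$ and $\{L(t)>n\}$ differ by probability $o(1)$.

A test of size at most $a_n\downarrow0$ has power at most $\mathbb P(L_n>a_n^{-1/2})+a_n^{1/2}$. By (3.15), this is at most $p_n(t)+o(1)$. Markov's inequality gives $\mathbb Q(L_n>n)\le1/n$. This proves part 2.

**4. Upper bounds on $p_n$.** Take $B_n=n$ in Step 2, apply (3.13) to $F$ and to its complement, and use Step 3. Up to additive terms $o(1)$,
$$
p_n(t')\le p_n(t)+C|t-t'|,\qquad p_n(t')\le C_{t,t'}\,p_n(t)^{1/2},\qquad 1-p_n(t)\le C_{t,t'}(1-p_n(t'))^{1/2}. \tag{3.16}
$$
Proposition 3.6(3) and Lemma 3.1(2) give $\mathbb Eu(0)^+\le C$. For $t<0$, apply (3.12) with $t'=0$ and Markov's inequality. This gives $\limsup p_n(t)\le C/|t|$.

Choose $t$ so negative that this bound is at most $1/2$. The third inequality in (3.16) then gives $\limsup p_n(t')<1$ for every $t'$.

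**5. Lower bounds on $p_n$.** If $\omega$ were zero, (3.11) and $s_*>0$ would give $p_n(1)\to1$, contrary to Step 4. Hence $\omega>0$.

Letting $x\downarrow0$ in (3.11) gives $\liminf p_n(t)\ge\Phi(s_*t/\omega)$ for $t\ge0$. The second inequality in (3.16), with $t'=0$, then gives $\liminf p_n(t)>0$ for every $t$. This proves part 1.

Integrating (3.11) over $x>0$ gives $\liminf\mathbb Eu(0)\ge\omega\,\mathbb EZ^+=\omega/\sqrt{2\pi}$. With Lemma 3.1(4) and Proposition 3.6(3), this proves part 4.

**6. Recovery.** Let $\hat\sigma$ be a posterior draw given the graph. Lemma 3.2 gives $\mathbb P(L_n>n,\ R(\hat\sigma,\sigma)\le r_0)\le C/n$. This is the first claim of part 3.

For the converse, let $E=\{L(t)\le n\}$ and fix $\eta>0$. Since $Y$ is a submartingale, (3.2) gives
$$
\mathbb E\big[\mathbf 1_E\{u(t+\eta)-u(t)\}\big]\ge\frac\eta{4w}\,\mathbb E[\mathbf 1_E\mathcal R(t)]-o(1).
$$
The event $E\cap\{L(t+\eta)\le n\}$ contributes at most $o(1)$ to the left side. By (3.12) and (3.16), the rest of $E$ has probability at most $C\eta+o(1)$. There the increment is at most $C\eta+o(1)$, by (3.2). Hence $\limsup\mathbb E[\mathbf 1_E\mathcal R(t)]\le C\eta$. Since $\eta$ is arbitrary, this expectation tends to zero.

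Suppose that $\hat\sigma$ is a function of $A$ and independent randomness. Then (2.5) and Cauchy–Schwarz give $\mathbb E[R(\hat\sigma,\sigma)\mid A]\le C\sqrt{\mathcal R(t)}$. Therefore
$$
\mathbb P\big(E,\ R(\hat\sigma,\sigma)>r\big)\to0 .
$$
An estimator based on the graph of Section 1 may also depend on $A'$. The last display applies to it if $A'$ is drawn from its reference law, independently of $\sigma$. By the $\chi^2$ bound in Lemma 3.1(4) and Cauchy–Schwarz, the display holds under the true law too. Since $\mathbb P(E^c)=p_n(t)+o(1)$, part 3 follows. ∎

## 4. Properties of the critical window

The extrapolation in Proposition 3.9 is one-sided. It becomes exact if the slope $J$ stays near $\iota_*$ whenever the likelihood ratio is large. We first show that, at a nearby system size, the posterior marginals nearly maximize the Bethe functional.

**Lemma 4.1.** *Fix $t$, and put $d=d_*+tn^{-1/2}$. There are sizes $m=m(n)$ with $0<n-m\le n^{3/4}$ that have the following property. In the model on $m$ vertices with parameters $dm/(m+1)$ and $ym^{-1/2}$, for every $H$ and every neighborhood $U$ of $\mathcal M$ in $\mathcal P$,*
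$$
\int_0^H\Big\{\mathbb P(\pi_m\notin U)+\frac1{m^2}\sum_{i,j}\mathbb E|\Sigma_{ij}|^2\Big\}\,dy\to0 .
$$

*Proof.* Set $\mathcal E(\pi)=(C_0+1)|\bar\pi-\alpha|^2-\mathcal B_{d_*,0}(\pi)$. By Proposition 3.6(1), this continuous function is nonnegative and vanishes exactly on $\mathcal M$.

Let $N=\lfloor n^{3/4}\rfloor$ and $h=yn^{-1/2}$, with $1/n\le y\le\log n$. Proposition 3.6(3) gives $K_n-K_{n-N}\ge-K_{n-N}\ge-C\sqrt n\log n$. Proposition 3.5 gives
$$
K_{m+1}-K_m\le-\mathbb E\,\mathcal E(\pi_m)+Cn^{-1/2}\log n+C\epsilon_m(h).
$$
By (3.5), the integral of $\epsilon_m$ over this range of $y$ is $O(n^{-1/2}\log n)$ for $n-N\le m<n$. Sum over these $m$ and integrate in $y$. For some $m$,
$$
\int_{1/n}^{\log n}\mathbb E\,\mathcal E(\pi_m)\,dy\le Cn^{-1/4}\log^2n .
$$
The claim follows from Markov's inequality, the second bound in (3.5), and $m/n\to1$. ∎

**Theorem 4.2.** *Suppose that Assumption 2.2 holds and that $\mathcal M=\{\delta_\alpha,\pi_*\}$. For every $t\in\mathbb R$, under $\mathbb P$ with $d=d_*+tn^{-1/2}$,*
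$$
n^{-1/2}\log L_n\Rightarrow(s_*t+\omega Z)^+,\qquad p_n(t)\to\Phi(s_*t/\omega).
$$
*In particular, the best success probability of weak recovery at $d_*$ tends to $1/2$.*

*Proof.* First consider the models of Lemma 4.1. Their degree parameters have the form $d_*+t_mm^{-1/2}$ with $t_m\to t$, so the results of Section 3 apply along this sequence. Write $u(y)=u_m(t_m,y)$ and $j_*=\int{\rm KL}(\mu\|\alpha)\,\pi_*(d\mu)$. Convergence in measure below refers to $\mathbb P\otimes dy$ on bounded intervals of $y$.

By Lemma 4.1, the distance from $\pi_m$ to $\{\delta_\alpha,\pi_*\}$ tends to zero in measure. Hence so does $(J-j_*)^+$. For fixed $y$, (3.3), (3.2) and Proposition 3.6(3) give
$$
s_*t+\iota_*y-o(1)\le\mathbb Eu(y)\le C_t+j_*y+o(1).
$$
Since $y$ is arbitrary, $j_*\ge\iota_*$.

Fix $x>0$. On $\{u(0)>x\}$, Lemmas 3.1(2) and 3.2 give $\mathcal R\ge r_0/2$ at each $y$, outside a set of probability $o(1)$. On the other hand,
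$$
\mathcal R\le2\iint(W-1)^2\,d\pi_m\,d\pi_m+\frac C{m^2}\sum_{i,j}|\Sigma_{ij}|^2 .
$$
The first term vanishes at $\delta_\alpha$, and the second tends to zero in measure. Thus $\pi_m\to\pi_*$ and $J\to j_*$ in measure on $\{u(0)>x\}$. By (3.2) and (3.10), on this event,
$$
u(0)=u(y_m)-j_*y_m+o_{\mathbb P}(1)\le s_*t+V_{m,H}+o_{\mathbb P}(1).
$$
Letting $H\to\infty$ gives $\limsup\mathbb P(u(0)>x)\le\mathbb P(s_*t+\omega Z>x)$ for every $x>0$. The variables $u(0)$ are bounded in $L^2$, by Lemma 3.1(3) and Proposition 3.6(3). Therefore
$$
\limsup\mathbb Eu(0)\le\mathbb E(s_*t+\omega Z)^+ .
$$

Now return to size $n$. Proposition 3.6(2) and the Lipschitz bound in $d$ give $\mathbb Eu_n(t,0)\le\mathbb Eu(0)+o(1)$. The variables $u_n(t,0)$ are also bounded in $L^2$. So each of their subsequential limits in law has mean at most $\mathbb E(s_*t+\omega Z)^+$.

Such a limit is nonnegative by Lemma 3.1(2), and by (3.11) it stochastically dominates $(s_*t+\omega Z)^+$. The two laws must therefore coincide. Lemma 3.1(4) transfers the limit to $L_n$, and (3.15) gives the limit of $p_n(t)$. ∎

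## References

[1] Abbe, E. and Sandon, C. (2018). Proof of the achievability conjectures for the general stochastic block model. *Comm. Pure Appl. Math.* 71.

[2] Aizenman, M., Sims, R. and Starr, S. L. (2003). Extended variational principle for the Sherrington–Kirkpatrick spin-glass model. *Phys. Rev. B* 68.

[3] Amraoui, A., Montanari, A., Richardson, T. and Urbanke, R. (2009). Finite-length scaling for iteratively decoded LDPC ensembles. *IEEE Trans. Inform. Theory* 55.

[4] Banks, J., Moore, C., Neeman, J. and Netrapalli, P. (2016). Information-theoretic thresholds for community detection in sparse networks. *Conference on Learning Theory*.

[5] Coja-Oghlan, A., Efthymiou, C., Jaafari, N., Kang, M. and Kapetanopoulos, T. (2018). Charting the replica symmetric phase. *Comm. Math. Phys.* 359.

[6] Coja-Oghlan, A., Krzakala, F., Perkins, W. and Zdeborová, L. (2018). Information-theoretic thresholds from the cavity method. *Adv. Math.* 333.

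[7] Decelle, A., Krzakala, F., Moore, C. and Zdeborová, L. (2011). Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. *Phys. Rev. E* 84.

[8] Dembo, A. and Montanari, A. (2008). Finite size scaling for the core of large random hypergraphs. *Ann. Appl. Probab.* 18.

[9] Devroye, L. and Wagner, T. J. (1979). Distribution-free inequalities for the deleted and holdout error estimates. *IEEE Trans. Inform. Theory* 25.

[10] Franz, S. and Leone, M. (2003). Replica bounds for optimization problems and diluted spin systems. *J. Stat. Phys.* 111.

[11] Guerra, F. (2003). Broken replica symmetry bounds in the mean field spin glass model. *Comm. Math. Phys.* 233.

[12] Montanari, A. (2008). Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* 19.

[13] Mossel, E., Neeman, J. and Sly, A. (2015). Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields* 162.

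[14] Mossel, E., Sly, A. and Sohn, Y. (2024). Weak recovery, hypothesis testing, and mutual information in stochastic block models and planted factor graphs. arXiv:2406.15957.

[15] Ning, N., Ionides, E. L. and Ritov, Y. (2020). Scalable Monte Carlo inference and rescaled local asymptotic normality. arXiv:2007.00723.

[16] Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. *Symposium on Discrete Algorithms*.

**Table 1. Notation**

| Symbol | Meaning |
|---|---|
| $L_n$, $D_n$ | Likelihood ratio and divergence of the block model, (1.1) |
| $\mathcal B_{d,h}$, $\phi$, $d_*$ | Bethe functional, its maximum and the threshold, (2.2) |
| $\mathcal M$, $\pi_*$ | Maximizers at the threshold and the selected one, Section 2.1 |
| $s_*$, $\iota_*$, $\omega^2$ | Slopes in $d$ and $h$, and limiting variance, (2.4) |
| $R$ | Correlation of two labelings, (2.5) |
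| $L$, $K_n$, $u_n$ | Likelihood ratio, divergence and rescaled log-likelihood ratio of the Poisson model, Section 3.1 |
| $\mathcal R$, $Y$, $J$ | Posterior functionals, (3.1) |
| $\epsilon_m$ | Error of one cavity step, Section 3.2 |

## Appendix A. Proof of Lemma 3.1

**Parts 1 and 2.** Add to the data a Poisson count with null mean $\delta$ and mean $\delta x(\sigma)$ under the block model. With conditional probability $\delta\langle x\rangle+O(\delta^2)$ the count is one, and $\log L$ changes by $\log\langle x\rangle+O(\delta)$. If the count is zero, $\log L$ changes by $-\delta(\langle x\rangle-1)+O(\delta^2)$. Thus $f(\log L)$ has drift $\mathcal A_f(\log L,\langle x\rangle)$ per unit of $\delta$, where
$$
\mathcal A_f(y,x)=x\{f(y+\log x)-f(y)\}-(x-1)f'(y). \tag{A.1}
$$
For $f(y)=y$ this equals $\Lambda(x)$, which gives the drift in $d$. The jumps are bounded and occur at total rate $O(n)$.

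A hidden label is revealed at rate $1/(1-h)$, and then $\log L$ jumps by $\log(\mu_{i,a}/\alpha_a)$ with probability $\mu_{i,a}$. This jump has mean ${\rm KL}(\mu_i\|\alpha)$ and bounded second moment.

Convexity in $d$ holds because each $\Lambda(\langle W_{ij}\rangle)$ is a submartingale. Part 2 follows from $\mathbb E[L/L']\le\mathbb E_{\mathbb Q}L=1$.

**Part 3.** Give each pair an independent Poisson process of rate $d/n$ on $[0,w]$, and let $A_{ij}$ count its points below $W_{ij}$. Adding an edge changes $\log L$ by at most $C$.

Given $A$ and all other labels, each value of $\sigma_i$ has probability at least $e^{-C(1+\deg i)}$. So revealing or hiding a label changes $\log L$ by at most $C(1+\deg i)$.

In the Efron–Stein inequality, each pair therefore contributes $O(1/n)$. Each vertex, with its label and its revealing time, contributes $O(1)$.

**Part 4.** Put $x_{ij}=dW_{ij}/n$, and let $A'_{ij}$ be Poisson with mean $-\log(1-x_{ij})-x_{ij}$. Then $\{ij:A_{ij}+A'_{ij}>0\}$ is the graph of Section 1. Use the same construction with $W\equiv1$ under the null. The means of $A'$ are of order $n^{-2}$ and comparable under the two laws, which gives the $\chi^2$ bound.

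Given $\sigma$, each of the three experiments $A$, $(A,A')$ and the graph has divergence $(d/n)\sum_{i<j}\Lambda(W_{ij})+O(1)$ from the null. Let $L^+$ be the likelihood ratio of $(A,A')$. By the chain rule and convexity of the divergence, $\mathbb E\log(L^+/L)$ and $\mathbb E\log(L^+/L_n)$ are at most the corresponding differences given $\sigma$, so they are $O(1)$. As in part 2, the negative parts of both logarithms have mean at most one. ∎

## Appendix B. Proof of Lemma 3.2

Let $L_\sigma$ be the likelihood ratio for a fixed labeling. Let $\sigma,\tau$ be independent draws from the prior, and put $M=n^{-1}\sum_iv(\sigma_i)\otimes v(\tau_i)$. Then
$$
\mathbb E_{\mathbb Q}L_\sigma L_\tau
=\exp\Big\{\frac dn\sum_{i<j}(W(\sigma_i,\sigma_j)-1)(W(\tau_i,\tau_j)-1)\Big\}\prod_i\big(1+h\,k(\sigma_i,\tau_i)\big),
$$
where $k(\mu,\nu)=\sum_a(\mu_a-\alpha_a)(\nu_a-\alpha_a)/\alpha_a$ is bilinear in $v(\mu)$ and $v(\nu)$. Hence
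$$
\mathbb E_{\mathbb Q}L_\sigma L_\tau\le\exp\big\{\tfrac12dn|M|^2+Chn|M|\big\}. \tag{B.1}
$$
For the graph of Section 1, the inequality $1+x\le e^x$ gives (B.1) with $h=0$ and with $dn/(n-d)$ in place of $d$.

The summands of $M$ are i.i.d., bounded and centered. By (2.3), their covariance has operator norm $\lambda^2$. Fix $d_2\in(d_1,d_{\rm KS})$. Bernstein's inequality on a finite net of the unit sphere gives $r_0>0$ such that
$$
\Pr(|M|\ge x)\le Ce^{-d_2nx^2/2}\qquad(0\le x\le\sqrt{r_0}).
$$
So the right side of (B.1), restricted to $|M|^2\le r_0$, has expectation at most $C_H$. This bounds $\mathbb E_{\mathbb Q}[L^2\langle\mathbf 1\{R\le r_0\}\rangle]$, which is the first claim.

If $\mathcal R<r_0/2$, then $\langle\mathbf 1\{R\le r_0\}\rangle\ge1/2$. The second claim follows from Markov's inequality.

Finally, for small $d$ and $h=0$, Hoeffding's inequality shows that (B.1) has bounded expectation without any restriction. Then $K_n\le\log\mathbb E_{\mathbb Q}L^2=O(1)$, and (3.3) gives $\phi(d,0)=0$. Thus $d_*>0$. ∎

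## Appendix C. Proof of Proposition 3.3

For $s\in[0,1]$, observe the revealed labels together with the following data, which are independent given $\sigma$:

- the multigraph with degree parameter $sd$;
- for each $i$, a Poisson process on $\Delta$ with intensity $(1-s)d\,W(\sigma_i,\nu)\pi(d\nu)$;
- a Poisson process on $\Delta^2$ with intensity $\frac12sdn\,W(\mu,\nu)\pi(d\mu)\pi(d\nu)$.

Under the null, $W$ is replaced by $1$. Let $\Xi_s$ be the log-likelihood ratio.

The variable $\Xi_0$ is a sum of $n$ i.i.d. terms with mean $\mathcal N_d(\pi)+h\mathcal I_d(\pi)$. At the other end, $\Xi_1=\log L+\Gamma$. Here $\Gamma$ is an independent shifted compound Poisson variable with bounded jumps, mean $\frac12dn\mathcal K(\pi)$ and variance $\frac12dn\iint W\log^2W\,d\pi\,d\pi$.

For a function $k$, define
$$
\mathcal D(k)=\frac1{n^2}\sum_{i,j}k(\langle W_{ij}\rangle)-\frac2n\sum_i\int k(W(\mu_i,\nu))\,\pi(d\nu)+\iint k(W)\,d\pi\,d\pi,
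$$
using the posterior at $s$. By (A.1),
$$
\frac d{ds}\mathbb Ef(\Xi_s)=\frac{dn}2\,\mathbb E\,\mathcal D\big(\mathcal A_f(\Xi_s,\cdot)\big)+O(\|f'\|_\infty), \tag{C.1}
$$
where the error accounts for the terms $i=j$. Taylor's formula gives
$$
\mathcal A_f(y,x)=f'(y)\Lambda(x)+\tfrac12f''(y)\,x\log^2x+O(\|f'''\|_\infty). \tag{C.2}
$$

Put $z=1-x/w$. By (2.3), $1-W(\mu,\nu)/w=\varphi(\mu)\cdot\varphi(\nu)$ for the affine map $\varphi=w^{-1/2}(\sqrt{w-1},v)$. Since $W$ is positive, $|\varphi|^2\le\beta$ for some $\beta<1$. Therefore
$$
d_\ell:=\mathcal D(z^\ell)=\Big\langle\Big|\frac1n\sum_i\varphi(\sigma_i^1)\otimes\dots\otimes\varphi(\sigma_i^\ell)-\int\varphi^{\otimes\ell}\,d\pi\Big|^2\Big\rangle\in[0,4\beta^\ell].
$$
In this appendix, $d_\ell$ always has this meaning. A posterior draw has the prior as its unconditional law, so $\mathbb Ed_1\le C(n^{-1}+|\bar\pi-\alpha|^2)$.

Expanding $\Lambda$ in powers of $z$ gives
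$$
\mathcal D(\Lambda)=S-(w\log w)\,d_1,\qquad S=w\sum_{\ell\ge2}\frac{d_\ell}{\ell(\ell-1)}\ge0 .
$$
The function $x\log^2x$ is bounded and analytic on $|z|<1$, so its coefficients are bounded. Cauchy–Schwarz and $d_\ell\le4\beta^\ell$ then give $|\mathcal D(x\log^2x)|\le C(d_1+\sqrt S)$.

Let $\bar S=\int_0^1\mathbb ES\,ds$. Taking $f(y)=y$ in (C.1) gives
$$
K_n(d,h)=n\mathcal B_{d,h}(\pi)+\tfrac12dn\bar S+O(1+n|\bar\pi-\alpha|^2).
$$
This proves (3.3). Under the hypothesis of (3.4), with $\pi=\pi_*$, it also gives $\sqrt n\,\bar S\le C\eta+o(1)$.

Now take $f(y)=\exp\{\mathrm i\theta(y-\mathbb E\Xi_0)/\sqrt n\}$ with $|\theta|\le T$. By (C.1) and (C.2),
$$
|\mathbb Ef(\Xi_1)-\mathbb Ef(\Xi_0)|\le C_T\big(\sqrt n\,\bar S+\bar S^{1/2}+n^{-1/2}\big)\le C_T\eta+o(1).
$$
The summands of $\Xi_0$ have bounded third moments, and their variance tends to $\operatorname{Var}(\log X)$. Hence $\mathbb Ef(\Xi_0)\to\exp\{-\theta^2\operatorname{Var}(\log X)/2\}$, uniformly for $|\theta|\le T$. Finally,
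$$
\Xi_1-\mathbb E\Xi_0=\big(\log L-n\mathcal B_{d_n,h_n}(\pi_*)\big)+(\Gamma-\mathbb E\Gamma).
$$
The two terms are independent, and the second obeys the central limit theorem. Dividing by its characteristic function proves (3.4). ∎

## Appendix D. Proof of Proposition 3.5

Brackets refer to the model on $m$ vertices with parameters $(d',h)$. Write $\epsilon=\epsilon_m(h)$, and note that $\epsilon\ge1/m$.

**Two consequences of Lemma 3.4.** Let $\hat\rho=m^{-1}\sum_i\delta_{(\mu_i,\sigma_i)}$, $\bar\rho=\langle\hat\rho\rangle$ and $\zeta=\hat\rho-\bar\rho$. Let $\|\zeta\|$ be the supremum of $|\int g\,d\zeta|$ over functions $g(\mu,\tau)$ whose $\mu$-derivatives of orders $0,\dots,q+1$ are bounded by one.

The simplex is a convex body of dimension $q-1$. Each such $g(\cdot,\tau)$ therefore has a periodic $C^{q+1}$ extension of bounded norm, whose Fourier coefficients are $O((1+|k|)^{-q-1})$ for $k\in\mathbb Z^{q-1}$. Apply (3.6) to each Fourier mode and use Minkowski's inequality. This gives
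$$
\big(\mathbb E\langle\|\zeta\|^2\rangle\big)^{1/2}\le C\sqrt\epsilon\sum_k(1+|k|)^{-q}\le C\sqrt\epsilon. \tag{D.1}
$$
Integrating one variable at a time, we also have $|\iint F\,d\zeta\,d\zeta|\le\|F\|_{C^{2q+2}}\|\zeta\|^2$.

Next let $O=m^{-1}\sum_i\sigma_i^1\cdot\sigma_i^2\in[0,1]$, and let $O'=m^{-1}\sum_i\sigma_i^1\cdot\mu_i$ be its average over $\sigma^2$. The posterior variances satisfy
$$
\operatorname{Var}O=2\operatorname{Var}O'+m^{-2}\sum_{i,j}|\Sigma_{ij}|^2 .
$$
By Lemma 3.4, the right side has mean at most $C\epsilon$. Jensen's inequality gives $\langle O'^\gamma\rangle\ge\langle O\rangle^\gamma$, and so
$$
\frac1{m^\gamma}\sum_{i_1,\dots,i_\gamma}\mathbb E\Big|\Big\langle\bigotimes_j\sigma_{i_j}\Big\rangle-\bigotimes_j\mu_{i_j}\Big|^2
=\mathbb E\big[\langle O^\gamma\rangle-2\langle O'^\gamma\rangle+\langle O\rangle^\gamma\big]
\le\gamma^2\,\mathbb E\operatorname{Var}O\le C\gamma^2\epsilon. \tag{D.2}
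$$

**Adding a vertex.** In the model with $m+1$ vertices and parameter $d$, the first $m$ vertices follow the model with parameter $d'$. Under the null, the last vertex has $\gamma\sim{\rm Poisson}(d')$ neighbors $i_1,\dots,i_\gamma$, chosen independently and uniformly. Let $\chi\in\Delta$ be its revealed label, or $\chi=\alpha$ if it is hidden. Write $\mathbb E_0$ for the null average over these data, and put
$$
\Psi(\nu_1,\dots,\nu_\gamma;\nu)=\sum_a\chi_a\,e^{d'-d'W(e_a,\nu)}\prod_jW(e_a,\nu_j).
$$
With $\bar\sigma=m^{-1}\sum_i\sigma_i$, define
$$
X_1=\langle\Psi(\sigma_{i_1},\dots,\sigma_{i_\gamma};\bar\sigma)\rangle,\qquad
X_2=\Psi(\mu_{i_1},\dots,\mu_{i_\gamma};\bar\pi_m).
$$
Here $X_1$ is the conditional likelihood ratio of the new data. The variable $X_2$ is the likelihood ratio of the star experiment for $\pi_m$, with its label revealed with probability $h$. Both have $\mathbb E_0$-mean one, and the chain rule gives
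$$
K_{m+1}(d,h)-K_m(d',h)=\mathbb E\,\mathbb E_0[X_1\log X_1],\qquad
\mathbb E_0[X_2\log X_2]=(\mathcal N_{d'}+h\mathcal I_{d'})(\pi_m).
$$
Bounding the divergence by the $\chi^2$-divergence gives
$$
\mathbb E_0[X_1\log X_1]\le\mathbb E_0[X_1\log X_2]+\mathbb E_0\big[(X_1-X_2)^2/X_2\big]. \tag{D.3}
$$

The function $\Psi$ is multilinear in its first $\gamma$ arguments. The quantities $\Psi$ and $1/\Psi$, and the derivatives of $\Psi$ of any fixed order, are bounded by $e^{C(1+\gamma)}$. Replacing $\bar\sigma$ by $\bar\pi_m$ in $X_1$ therefore costs at most $e^{C(1+\gamma)}/m$ in mean square. By (D.2), the last term of (D.3) has mean at most $C\epsilon$.

The first term on the right of (D.3) equals $\langle\Theta(\hat\rho)\rangle$, where
$$
\Theta(\rho)=\mathbb E_0\sum_a\chi_a\,e^{d'-d'\int W(e_a,\tau)\,d\rho}\int\prod_jW(e_a,\tau_j)\,\log\Psi(\nu_1,\dots,\nu_\gamma;\bar\pi_m)\prod_j\rho(d\nu_j,d\tau_j).
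$$
Also $\Theta(\bar\rho)=\mathbb E_0[X_2\log X_2]$. Expand $\Theta$ along the segment from $\bar\rho$ to $\hat\rho$. The first-order term is linear in $\zeta$, with coefficients that are functions of the data, so its posterior mean is zero.

For each $a$ and $\gamma$, the second derivative has at most $(\gamma+1)^2$ terms. Each integrates $\zeta\otimes\zeta$ against a function of $C^{2q+2}$ norm at most $e^{C(1+\gamma)}$. The remainder is therefore at most $C\|\zeta\|^2$. By (D.1),
$$
K_{m+1}(d,h)-K_m(d',h)\le\mathbb E(\mathcal N_{d'}+h\mathcal I_{d'})(\pi_m)+C\epsilon. \tag{D.4}
$$

**Adding edges.** Since $K_m$ is convex in $d$ and $d-d'=d'/m$,
$$
K_m(d,h)-K_m(d',h)\ge d'\,\mathbb EY-C/m .
$$
Convexity of $\Lambda$ gives
$$
2Y\ge\mathcal K(\pi_m)+\frac1{m^2}\sum_{i,j}\big(\langle W_{ij}\rangle-W(\mu_i,\mu_j)\big)\log W(\mu_i,\mu_j).
$$
The last term equals $\langle\iint F\,d\zeta\,d\zeta\rangle$ with $F=W(\tau,\tau')\log W(\mu,\mu')$. By (D.1), its mean is $O(\epsilon)$. Hence
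$$
K_m(d,h)-K_m(d',h)\ge\tfrac12d'\,\mathbb E\mathcal K(\pi_m)-C\epsilon. \tag{D.5}
$$
Subtract (D.5) from (D.4). Since $\mathcal B_{d',h}=\mathcal B_{d,h}+O(1/m)$ uniformly on $\mathcal P$, this proves (3.7). ∎
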